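\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{main}{Theorem 1}
\newenvironment{summary}{\par\footnotesize\noindent\ignorespaces}{\par\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\LB}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nep}{\mathrm{e}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\dir}{\,\mathrm{d}\rho}
\newcommand{\dil}{\,\mathrm{d}\lambda}

\title{Spectral multipliers on Damek--Ricci spaces\\ via the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The usual proof that a singular integral operator is of weak type $(1,1)$ has a
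geometric half, the Calder\'on--Zygmund decomposition, and an analytic half, a
regularity estimate for the kernel. On groups of exponential growth both halves
are difficult: balls are not doubling, and the derivatives of the kernel have to
be controlled at arbitrarily large scales. This paper concerns a multiplier
theorem on such groups for which both can be dispensed with.

Let $S$ be a Damek--Ricci space of dimension $n$, that is, the harmonic extension
of an $H$-type group, and let $\rho$ be its right Haar measure. A left invariant
orthonormal frame $X_0,\dots,X_{n-1}$ defines the \emph{distinguished Laplacian}
$\D=-\sum_i X_i^2$, a nonnegative selfadjoint operator on $L^2(\rho)$. Fix a smooth
function $\psi$ with support in $[1/4,4]$ such that
$\sum_{j\in\ZZ}\psi(2^{-j}\cdot)=1$ on $\RR^+$, and put
\[
\|M\|_{0,s}=\sup_{0<t<1}\|M(t\cdot)\,\psi\|_{H^s(\RR)},\qquad
\|M\|_{\infty,s}=\sup_{t\geq1}\|M(t\cdot)\,\psi\|_{H^s(\RR)} .
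\]
A bounded Borel function $M$ on $\RR^+$ for which $\|M\|_{0,s_0}$ and
$\|M\|_{\infty,s_\infty}$ are finite is said to satisfy a \emph{mixed
Mihlin--H\"ormander condition of order $(s_0,s_\infty)$}.

M.~Cowling, S.~Giulini, A.~Hulanicki and G.~Mauceri \cite{CGHM} on Iwasawa $NA$
groups, and F.~Astengo \cite{As} on Damek--Ricci spaces, proved weak type $(1,1)$
estimates for $M(\D)$ when $M$ is regular at the origin. The kernel is then
integrable at infinity. W.~Hebisch and T.~Steger \cite{HS} removed this
restriction on the $ax+b$ groups, and M.~Vallarino \cite{V1},
\cite[Theorem 1]{V2} obtained the following result.

\begin{main}
Let $s_0>3/2$ and $s_\infty>\max\{3/2,n/2\}$. For every $M$ satisfying a mixed
Mihlin--H\"ormander condition of order $(s_0,s_\infty)$, the operator $M(\D)$ is of
weak type $(1,1)$ with respect to $\rho$ and is bounded on $L^p(\rho)$ for
$1<p<\infty$.
\end{main}

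Vallarino's proof combines weighted $L^1$ bounds for the dyadic pieces of the
kernel with two long arguments:
\begin{itemize}
\item[(i)] a Calder\'on--Zygmund decomposition on $S$, built from Christ's dyadic
cubes, two families of admissible sets and a maximal theorem;
\item[(ii)] the bound $\|\nabla h_t\|_{L^1(\rho)}\leq C\,t^{-1/2}$ for the heat kernel,
extracted from the inversion formulae for the Abel transform.
\end{itemize}
D.~M\"uller and Vallarino \cite{MV} gave a second proof, in which pointwise
estimates of wave kernels and of their gradients take the place of (ii). Other
constructions for (i) are due to Hebisch \cite{H} and to M.~Bernardelli and J.~Liu
\cite{BL}, and Liu and A.~Martini \cite{LM} have strengthened (ii). All the proofs
of Theorem~1 that we know of need a family of admissible sets and a gradient
estimate.

We give a proof that needs neither. It uses no covering lemma, no maximal function
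and no heat kernel. Apart from basic spherical analysis, it consists of one
weighted $L^2$ inequality and two applications of Banach's fixed point theorem.

Here is the idea. Let $T$ be a truncation of $M(\D)$, with convolution kernel $k$.
Suppose that we can find $q\geq0$ such that
\begin{equation}\label{key}
\int_S q\dir<1\qquad\text{and}\qquad |k-Tq|\leq\kappa\,q .
\end{equation}
Given $f\geq0$ and $\alpha>0$, solve $u=(f+u*q-\alpha)_+$. Then $f$ is the sum of a
function bounded by $\alpha$ and of $u-u*q$. The set $\{u>0\}$ has measure at most
$\|f\|_1/\alpha$, and outside it $|T(u-u*q)|\leq\kappa\,u*q\leq\kappa\alpha$. This
gives the weak type estimate. For a prescribed $q$, condition \eqref{key} would be
a pointwise kernel estimate, whereas the hypothesis on $M$ is of $L^2$ type. We
therefore let $q$ depend on $T$, and \emph{solve the equation} $|k-Tq|=\kappa q$. For
this it is enough that $k$ lie in a lattice of integrable functions on which the
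map $h\mapsto k\int h\dir-Th$ is bounded, and this follows from the Plancherel
formula.

The first half of this plan is adapted from recent work. Y.~Ouyang, D.~Spector and
C.~B.~Stockdale \cite{OSS} replaced the Calder\'on--Zygmund decomposition by an
obstacle problem in order to estimate the Riesz transforms. In
\cite[Section 5]{BS} positivity on the set $\{u=0\}$ is used to treat ratios of
generators and L\'evy multipliers (for the latter see \cite{BB}). Theorem
\ref{criterion} below is an elementary form of that principle, for a bounded
generator; the equation for $u$ is then that of the filling scheme \cite{CO}, or of
the divisible sandpile \cite{LP}. Our contribution is the second half, namely the
construction of a generator adapted to an arbitrary Mihlin--H\"ormander
multiplier. It is in the spirit of Rubio de Francia's iteration \cite{RdF}, and the
inequality behind it is akin to the weighted $L^2$ estimates of \cite{MWY} for
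functions with vanishing moments.

The paper has four sections. Section \ref{prel} collects the spherical analysis
that we need. Section \ref{weak} contains the weak type criterion, and Section
\ref{mult} the proof of Theorem~1. In Section \ref{prod} we check that the same proof
gives the multiplier theorem of \cite{V2} for products of Damek--Ricci spaces, and
that it applies to Iwasawa $NA$ groups of any rank. We do not deal with the results
of \cite{V2} on Calder\'on--Zygmund spaces, maximal operators and Hardy spaces.

\section{Notation and preliminary results}\label{prel}

\begin{summary}
We fix the notation, list some classical facts about the spherical transform, and
restate them for the Laplacian $\D$ in Proposition \ref{basic}.
\end{summary}

\subsection{Damek--Ricci spaces}

Let $N$ be an $H$-type group, possibly abelian, with Lie algebra
$\mathfrak v\oplus\mathfrak z$. Then $S=N\rtimes\RR^+$, where $a\in\RR^+$ acts by
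$(X,Z)\mapsto(a^{1/2}X,aZ)$. Put $Q=\frac12\dim\mathfrak v+\dim\mathfrak z$. In the
coordinates $x=(X,Z,a)$ the right and left Haar measures are
\[
\dir=a^{-1}\di X\di Z\di a,\qquad \dil=\delta\dir,\qquad\text{where }\delta(x)=a^{-Q}.
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\rho)$, $|x|$ for the left invariant
Riemannian distance of $x$ from the identity $e$, and $B_r=\{x:|x|\leq r\}$. We have
$|xy|\leq|x|+|y|$ and, by \cite[(1.20)]{ADY}, $|\log a|\leq|x|$. Convolution is given by
\begin{equation}\label{conv}
f*h(x)=\int_S f(xy^{-1})\,h(y)\dir(y)=\int_S f(y)\,h(y^{-1}x)\dil(y),
\end{equation}
and the first expression shows that $\|f*h\|_p\leq\|f\|_p\,\|h\|_1$. Bounded functions
of $\D$ commute with left translations. Since
$\langle\D f,f\rangle=\sum_i\|X_if\|_2^2$ and $\rho(S)=\infty$, the operator $\D$ is
injective.

\subsection{Spherical analysis}

We set $\nu=3$; other values of $\nu$ will occur only in Section \ref{prod}. Define
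\[
V(r)=\begin{cases}r^n& \text{if }0<r\leq1\\ r^\nu&\text{if }r\geq1,\end{cases}
\qquad
v(s)=\frac1{s\,V(1/s)}=\begin{cases}s^{\nu-1}&\text{if }0<s\leq1\\
s^{n-1}&\text{if }s\geq1,\end{cases}
\]
and $\|F\|_v=\big(\int_0^\infty|F(s)|^2\,v(s)\di s\big)^{1/2}$. A function on $S$ is
\emph{radial} if it depends only on $|x|$. The following facts are classical
\cite{DR,R,ADY,As}.
\begin{itemize}
\item[(a)] The spherical function $\phi_s$, $s\in\RR$, is the average of
$\delta^{-1/2}a^{-is}$ over the spheres centred at $e$.
\item[(b)] The sphere of radius $r$ has area at most $C\min\{1,r\}^{n-1}\nep^{Qr}$, and
on it $0<\phi_0\leq C\,(1+r)\,\nep^{-Qr/2}$. Consequently
$\int_{B_r}\phi_0^2\dil\leq C\,V(r)$.
\item[(c)] The spherical transform $\mathcal Hf(s)=\int_S f\,\phi_s\dil$ extends to a
unitary map from the radial functions in $L^2(\lambda)$ onto $L^2(\RR^+,\mu)$, where
the Plancherel measure satisfies $\di\mu(s)\leq C\,v(s)\di s$.
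\item[(d)] The operator $\LB_Q=\delta^{-1/2}\D\,\delta^{1/2}$ equals $\LB-Q^2/4$, where
$\LB$ is the positive Laplace--Beltrami operator. For every bounded Borel function
$F$, the operator $F(\sqrt{\LB_Q})$ preserves the radial functions in $L^2(\lambda)$
and multiplies their transforms by $F$. If moreover $F\in L^2(\mu)$, then it acts on
$C_c(S)$ by $f\mapsto f*\mathcal H^{-1}F$.
\end{itemize}
Let
\[
\K=\{h\in L^2(\rho):\ \delta^{-1/2}h\text{ is radial}\}.
\]
This closed subspace of $L^2(\rho)$ is stable under $h\mapsto|h|$, under
$h\mapsto h\chi_{B_r}$ and, by (d), under all bounded functions of $\D$.

\begin{prop}\label{basic}
Let $h$ be in $\K$, let $r>0$, and let $F$ be a bounded Borel function with
$\|F\|_v<\infty$. Then:
\begin{itemize}
\item[(i)] $\int_{B_r}|h|\dir\leq C\,V(r)^{1/2}\,\|h\|_2$;
\item[(ii)] $F(\sqrt\D)f=f*k_F$ for $f$ in $C_c(S)$, where $k_F\in\K$ and
$\|k_F\|_2\leq C\,\|F\|_v$;
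\item[(iii)] if $F$ is an even Schwartz function and $\widehat F$ is supported in
$[-r,r]$, then $k_F$ is supported in $B_r$;
\item[(iv)] if $h$ is integrable and
$\omega_h(s)=\int_S\min\{2,s|x|\}\,|h(x)|\dir(x)$, then
\[
\Big\|k_F\int_S h\dir-F(\sqrt\D)h\Big\|_2\leq C\,\|F\,\omega_h\|_v .
\]
\end{itemize}
\end{prop}

\begin{proof}
The function $h_0=\delta^{-1/2}h$ is radial and $\|h_0\|_{L^2(\lambda)}=\|h\|_2$. By (a),
\[
\int_{B_r}|h|\dir=\int_{B_r}|h_0|\,\delta^{-1/2}\dil=\int_{B_r}|h_0|\,\phi_0\dil ,
\]
so (i) follows from the Cauchy--Schwarz inequality and (b). As $\delta$ is a
character, (c) and (d) give (ii) with $k_F=\delta^{1/2}\,\mathcal H^{-1}F$. Since
$F(\sqrt\D)=\frac1{2\pi}\int\widehat F(t)\cos(t\sqrt\D)\di t$, statement (iii) expresses
the unit propagation speed of the wave equation \cite{CGT}.

To prove (iv), put $\tilde h(s)=\int_S h\,a^{-is}\dir$. Then $\mathcal Hh_0=\tilde h$: this
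is (a) when $h$ has compact support, and in general $h\chi_{B_R}\to h$ both in
$L^1(\rho)$ and in $L^2(\rho)$. Hence the function to be estimated is
$\delta^{1/2}\,\mathcal H^{-1}\big[F\,(\tilde h(0)-\tilde h)\big]$. Since $|\log a|\leq|x|$, we
have $|\tilde h(0)-\tilde h(s)|\leq\omega_h(s)$, and (c) concludes the proof.
\end{proof}

\section{A weak type criterion}\label{weak}

\begin{summary}
We show that a pointwise inequality involving one subprobability density implies
a weak type $(1,1)$ estimate. The metric of $S$ plays no part here.
\end{summary}

\begin{teo}\label{criterion}
Let $T$ be a linear operator on $L^2(\rho)$ of norm at most $\kappa$, where $\kappa>0$.
Assume that there is a function $q\geq0$ such that $\|q\|_1<1$ and
\begin{equation}\label{dom}
|T(u-u*q)|\leq\kappa\,u*q
\end{equation}
for every nonnegative $u$ in $L^1(\rho)\cap L^2(\rho)$. Then, for every nonnegative $f$
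in $L^1(\rho)\cap L^2(\rho)$,
\begin{equation}\label{wt}
\rho\big(\{|Tf|>2\kappa\alpha\}\big)\leq\frac{2\,\|f\|_1}{\alpha}\qquad\forall\alpha>0 .
\end{equation}
\end{teo}

\begin{proof}
The map $u\mapsto(f+u*q-\alpha)_+$ sends the cone of nonnegative functions in
$L^1(\rho)\cap L^2(\rho)$ into itself. Its Lipschitz constant for the norm
$\|\cdot\|_1+\|\cdot\|_2$ is at most $\|q\|_1<1$. Let $u$ be its fixed point, and set
$g=\min\{f+u*q,\alpha\}$. Then $f+u*q=g+u$, so that
\[
f=g+(u-u*q),\qquad 0\leq g\leq\alpha,\qquad
\|g\|_1=\|f\|_1+\|u*q\|_1-\|u\|_1\leq\|f\|_1 .
\]
On $\Omega=\{u>0\}$ we have $g=\alpha$, whence $\rho(\Omega)\leq\|f\|_1/\alpha$. Outside
$\Omega$ we have $u*q\leq\alpha$, whence $|Tf|\leq|Tg|+\kappa\alpha$ by \eqref{dom}. Thus
\[
\rho\big(\{|Tf|>2\kappa\alpha\}\big)
\leq\rho(\Omega)+\rho\big(\{|Tg|>\kappa\alpha\}\big)
\leq\frac{\|f\|_1}\alpha+\frac{\|g\|_2^2}{\alpha^2}
\leq\frac{2\,\|f\|_1}{\alpha}.\qedhere
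\]
\end{proof}

\section{Spectral multipliers for the Laplacian $\D$}\label{mult}

\begin{summary}
We prove Theorem 1 in three steps. We first state Steps 1 and 2 and derive the
theorem from them. Their proofs occupy the last two subsections.
\end{summary}

\subsection{The multiplier theorem}

By hypothesis $s_0>\nu/2$ and $s_\infty>\max\{\nu/2,n/2\}$. Choose $\eps$ in $(0,1)$
such that $\beta_0=\nu/2+\eps$ and $\beta_\infty=n/2+\eps$ satisfy
\begin{equation}\label{beta}
s_0>\beta_0,\qquad s_\infty>\max\{\beta_0,\beta_\infty\}.
\end{equation}
We may assume that $\sup|M|+\|M\|_{0,s_0}+\|M\|_{\infty,s_\infty}\leq1$. From now on $t$
ranges over $\{2^{j/2}:j\in\ZZ\}$, and $\sigma(t)$ denotes $s_0$ if $t<1$ and $s_\infty$ if
$t\geq1$. The even functions $m_t(s)=M(t^2s^2)\,\psi(s^2)$ are supported in
$\{1/2\leq|s|\leq2\}$. Since $s\mapsto s^2$ is a diffeomorphism of $\RR^+$,
\begin{equation}\label{mt}
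\|m_t\|_{H^{\sigma(t)}(\RR)}\leq C .
\end{equation}
Moreover $M(s^2)=\sum_t m_t(s/t)$ for $s\neq0$, and $\sum_t|m_t(s/t)|\leq C$.

Fix $\tau$ in $(0,1)$ and consider the truncation
\[
F(s)=\sum_{\tau\leq t\leq1/\tau}m_t(s/t),\qquad T=F(\sqrt\D),\qquad k=k_F .
\]
\emph{The constants $C$, $C_0$ and $\kappa$ below do not depend on $\tau$.} We use the
weights
\[
W(r)=r^\eps\,V(r)^{1/2}=\begin{cases}r^{\beta_\infty}&\text{if }r\leq1\\
r^{\beta_0}&\text{if }r\geq1,\end{cases}
\qquad w(r)=W(\max\{r,\tau\}),
\]
which satisfy $W(2r)\leq C\,W(r)$ and $w(2r)\leq C\,w(r)$. Let $\Y$ be the space of all
$h$ in $\K$ for which
\[
\|h\|_\Y=\sup_{r>0}\,w(r)\,\|h\chi_{B_r^c}\|_2<\infty .
\]
Letting $r\to0$ we see that $W(\tau)\,\|h\|_2\leq\|h\|_\Y$. It follows that $\Y$ is a
Banach space.

\medskip\noindent\textbf{Step 1.} \emph{For every $r>0$ there is an even Schwartz
function $G_r$, with $\widehat{G_r}$ supported in $[-r,r]$, such that}
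\begin{equation}\label{step1}
\sup|G_r|\leq C,\qquad \big\|(s+\tau)^\eps\,(F-G_r)\big\|_v\leq\frac{C}{w(r)} .
\end{equation}

\noindent\textbf{Step 2.} \emph{The space $\Y$ is contained in $L^1(\rho)$ and contains
$k$. The linear operator $Uh=k\int_S h\dir-Th$ satisfies}
\begin{equation}\label{step2}
\|Uh\|_\Y\leq C_0\,\|h\|_\Y\qquad\forall h\in\Y .
\end{equation}

\noindent\textbf{Step 3.} We deduce Theorem 1. Take
$\kappa\geq\max\{2C_0,\sup|F|\}$. The norm of $\Y$ is monotone in $|h|$, so by Step 2 the
map
\[
h\mapsto\kappa^{-1}\,|k+Uh|
\]
sends $\Y$ into itself and has Lipschitz constant at most $1/2$. Its fixed point $h$
is nonnegative and integrable, and
\[
\big|(1+\|h\|_1)\,k-Th\big|=\kappa\,h .
\]
Therefore $q=h/(1+\|h\|_1)$ satisfies $\|q\|_1<1$ and $|k-Tq|=\kappa\,q$.

If $u\in C_c(S)$, then $Tu=u*k$. Also $T(u*q)=u*Tq$, because \eqref{conv} writes $u*q$
as an $L^2(\rho)$-valued integral of left translates of $q$. Hence
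\[
T(u-u*q)=u*(k-Tq).
\]
As $q$ and $k-Tq$ are integrable, this identity extends by continuity to all $u$ in
$L^2(\rho)$. It implies \eqref{dom}, and so \eqref{wt} holds by Theorem
\ref{criterion}.

Now let $\tau\to0$. Since $\D$ is injective, the spectral theorem shows that
$Tf\to M(\D)f$ in $L^2(\rho)$, hence almost everywhere along a sequence. By Fatou's
lemma \eqref{wt} holds with $M(\D)$ in place of $T$. Writing a complex function as a
combination of four nonnegative ones, we conclude that $M(\D)$ is of weak type
$(1,1)$. Boundedness on $L^p(\rho)$ follows by Marcinkiewicz interpolation for
$1<p\leq2$, and by duality for $2<p<\infty$, because $M(\D)^*=\overline M(\D)$. \qed

\subsection{Step 1}

This step takes place on the real line. Fix an even Schwartz function $\eta$ such
that $\widehat\eta$ is supported in $[-1,1]$ and equals $1$ near $0$, and write
$\eta_R(s)=R\,\eta(Rs)$. The next lemma is a variant of one of Hebisch's, which is
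quoted in \cite[Lemma 4.6]{V2}.

\begin{lem}\label{approx}
Let $\sigma,L>0$, and let $m\in H^\sigma(\RR)$ be supported in $[-2,2]$. Then
\[
\big\|(1+|s|)^L\,(m-\eta_R*m)\big\|_{L^2(\RR)}
\leq C_{\sigma,L}\,R^{-\sigma}\,\|m\|_{H^\sigma(\RR)}\qquad\forall R\geq1 .
\]
\end{lem}

\begin{proof}
On $[-4,4]$ the weight is bounded, and we use Plancherel's theorem together with
$|1-\widehat\eta(\xi/R)|\leq C\,|\xi/R|^\sigma$. If $|s|>4$, then $m(s)=0$ and
$|\eta_R*m(s)|\leq C\,R\,(R|s|)^{-\sigma-L-1}\,\|m\|_{L^2(\RR)}$, which suffices.
\end{proof}

\begin{proof}[Proof of Step 1]
Define
\[
G_r=\eta_r*\sum_{\tau\leq t\leq1/\tau,\ tr>1}m_t(\cdot/t).
\]
Only the second inequality in \eqref{step1} needs a proof. For $r\leq\tau$ the sum is
empty, so that $G_r=G_\tau$ and $w(r)=w(\tau)$. We may therefore assume that
$r\geq\tau$, in which case $w(r)=W(r)$.

We have $F-G_r=\sum_{\tau\leq t\leq1/\tau}e_t(\cdot/t)$, where $e_t=m_t$ if $tr\leq1$ and
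$e_t=m_t-\eta_{tr}*m_t$ otherwise. For $s>0$ and $t\geq\tau$,
\[
ts+\tau\leq t\,(1+s),\qquad v(ts)\leq(1+s)^{n+\nu}\,v(t),\qquad
t^{2\eps+1}\,v(t)=W(1/t)^{-2}.
\]
Hence a change of variables, Lemma \ref{approx} and \eqref{mt} give
\[
\big\|(s+\tau)^\eps\,e_t(s/t)\big\|_v
\leq\frac{\big\|(1+|s|)^{n+\nu}\,e_t\big\|_{L^2(\RR)}}{W(1/t)}
\leq C\,\frac{\min\{1,(tr)^{-\sigma(t)}\}}{W(1/t)} .
\]
Summing in $t$, we bound the norm in \eqref{step1} by $C\,(\Sigma_0+\Sigma_\infty)$, where
\[
\Sigma_0=\sum_{t<1}t^{\beta_0}\min\{1,(tr)^{-s_0}\},\qquad
\Sigma_\infty=\sum_{t\geq1}t^{\beta_\infty}\min\{1,(tr)^{-s_\infty}\}.
\]
These series are geometric on either side of $t=1/r$, and we use \eqref{beta}. If
$r\geq1$, then $\Sigma_0\leq C\,r^{-\beta_0}$ and
$\Sigma_\infty\leq C\,r^{-s_\infty}\leq C\,r^{-\beta_0}$. If $r<1$, then $\Sigma_0\leq C$ and
$\Sigma_\infty\leq C\,r^{-\beta_\infty}$. In both cases $\Sigma_0+\Sigma_\infty\leq C/W(r)$.
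\end{proof}

\subsection{Step 2}

\begin{proof}[Proof of Step 2]
The labels (i)--(iv) refer to Proposition \ref{basic}. By (iii), $k=k_{F-G_r}$
outside $B_r$. So (ii) and \eqref{step1} give
$\|k\chi_{B_r^c}\|_2\leq C\,\tau^{-\eps}/w(r)$, and $k$ is in $\Y$. (Its norm depends on
$\tau$, but Step 3 does not use the size of this norm.)

Let $\|h\|_\Y\leq1$. Put $r_j=2^j\tau$, $E_0=B_{r_0}$ and $E_j=B_{r_j}\setminus B_{r_{j-1}}$
for $j\geq1$. Then $\|h\chi_{E_j}\|_2\leq C/W(r_j)$ for all $j\geq0$, and (i) gives
$\int_{E_j}|h|\dir\leq C\,r_j^{-\eps}$. Thus $h$ is integrable and, since $0<\eps<1$,
\begin{equation}\label{omega}
\omega_h(s)\leq C\sum_{j\geq0}\min\{2,s\,r_j\}\,r_j^{-\eps}\leq C\,s^\eps\qquad\forall s>0 .
\end{equation}

Now fix $r>0$ and write $G=G_r$. By (iii), both $k_G$ and
$G(\sqrt\D)(h\chi_{B_r})=(h\chi_{B_r})*k_G$ vanish outside $B_{2r}$. Therefore, outside
$B_{2r}$,
\[
Uh=\Big[k_{F-G}\int_S h\dir-(F-G)(\sqrt\D)h\Big]-G(\sqrt\D)\big(h\chi_{B_r^c}\big).
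\]
We apply (iv) and \eqref{omega} to the bracket and the spectral theorem to the last
term, and then use \eqref{step1}:
\[
\big\|(Uh)\chi_{B_{2r}^c}\big\|_2
\leq C\,\|s^\eps\,(F-G)\|_v+\sup|G|\;\|h\chi_{B_r^c}\|_2
\leq\frac C{w(r)}\leq\frac{C_0}{w(2r)} .
\]
Since $Uh\in\K$ and $r$ is arbitrary, this is \eqref{step2}.
\end{proof}

The proof of Theorem 1 is now complete.

\section{The product case and groups of higher rank}\label{prod}

\begin{summary}
Spherical analysis entered Section \ref{mult} only through Proposition
\ref{basic}, and the value of $\nu$ was never used. We verify that proposition on
two further classes of groups.
\end{summary}

Let $S$ be one of the following groups:
\begin{itemize}
\item[(A)] a direct product of $\ell$ Damek--Ricci spaces, with the product
Riemannian metric; we put $\nu=3\ell$;
\item[(B)] the factor $NA$ in an Iwasawa decomposition $G=NAK$ of a connected
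noncompact semisimple Lie group with finite centre and real rank $\ell$, with the
metric of $G/K$; we let $\nu$ be $\ell$ plus twice the number of indivisible positive
roots.
\end{itemize}
As before $n=\dim S$, $\rho$ is the right Haar measure, and $\D=-\sum_iX_i^2$ for a left
invariant orthonormal frame.

\begin{teo}\label{general}
Let $s_0>\nu/2$ and $s_\infty>\max\{\nu/2,n/2\}$. For every $M$ satisfying a mixed
Mihlin--H\"ormander condition of order $(s_0,s_\infty)$, the operator $M(\D)$ is of
weak type $(1,1)$ with respect to $\rho$ and is bounded on $L^p(\rho)$ for
$1<p<\infty$.
\end{teo}

Case (A) with $\ell=2$ is \cite[Theorem 4.13]{V2}, with the same thresholds. Case (B)
is proposed as a problem in the introduction of \cite{V2}, and
Calder\'on--Zygmund theory on these groups has since been developed in \cite{H}. We
include it because the proof is unchanged, and claim no priority for the statement.

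\begin{proof}
Call a function radial if it is radial in each factor in case (A), and if it is
$K$-invariant in case (B). Now $\log a$ is a vector in $\RR^\ell$, still with
$|\log a|\leq|x|$. Facts (a), (c) and (d) hold with a spectral variable
$\xi\in\RR^\ell$, taken modulo sign changes or modulo the Weyl group. One replaces
$a^{-is}$ by $\nep^{-i\xi\cdot\log a}$, the multiplier $F(s)$ by $F(|\xi|)$, the number
$Q^2/4$ by the bottom of the spectrum of $\LB$, and spheres by products of spheres or
by $K$-orbits. In case (A) this follows by taking tensor products; for (B) see
\cite[Chapter IV]{He} and \cite{CGHM}. The two quantitative statements in (b) and (c)
become
\begin{equation}\label{two}
\int_{B_r}\phi_0^2\dil\leq C\,V(r),\qquad
\di\mu(\xi)\leq C\,|\xi|^{1-\ell}\,v(|\xi|)\di\xi .
\end{equation}
Given \eqref{two}, the proof of Proposition \ref{basic} goes through, with polar
coordinates in $\xi$, and Sections \ref{weak} and \ref{mult} apply as they stand. It
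remains to check \eqref{two}.

\emph{Case} (A). Let $V_i$ and $v_i$ be the functions attached to the $i$th factor.
The ball $B_r$ lies in the product of the balls of radius $r$, and $\prod_iV_i=V$;
this gives the first bound. Each $v_i$ is increasing, so
$\prod_iv_i(|\xi_i|)\leq\prod_iv_i(|\xi|)=|\xi|^{1-\ell}\,v(|\xi|)$; this gives the second.

\emph{Case} (B). The second bound is the standard estimate
$|\mathbf c(\xi)|^{-2}\leq C\,|\xi|^{\nu-\ell}(1+|\xi|)^{n-\nu}$ for the Harish-Chandra
function, a consequence of the Gindikin--Karpelevich formula \cite[Chapter IV]{He}.
Let $\gamma$ be half the sum of the positive roots, counted with multiplicity. For
$H$ in the positive Weyl chamber, the density of $\lambda$ in polar coordinates is at
most $C\min\{1,|H|\}^{n-\ell}\,\nep^{2\gamma(H)}$, and
$\phi_0(\exp H)\leq C\,(1+|H|)^{(\nu-\ell)/2}\,\nep^{-\gamma(H)}$ by \cite{An}. Hence
\[
\int_{B_r}\phi_0^2\dil
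\leq C\int_0^r\min\{1,y\}^{n-\ell}\,(1+y)^{\nu-\ell}\,y^{\ell-1}\di y\leq C\,V(r).\qedhere
\]
\end{proof}

\end{document}
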